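\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd,eucal}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\thind}{\ind^{\textnormal{\th}}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\BE}{\mathbb{E}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
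\DeclareMathOperator{\DLO}{DLO}

\begin{document}

\title{Forking, Dividing and Thorn-Forking in Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine forking, dividing and thorn-forking over arbitrary sets in the randomization $T^R$ of an arbitrary complete first order theory $T$. Non-forking is invariance, non-dividing is an averaging condition, and non-thorn-forking is a non-singularity condition on measures. It follows that thorn independence is not symmetric in any randomization, even a stable one.
\end{abstract}

\maketitle

\section{Introduction}

The models of the randomization $T^R$ of a complete first order theory $T$ consist of random elements of a model of $T$, together with the events of an atomless probability space. The construction is due to Keisler [Ke], and its continuous form to Ben Yaacov and Keisler [BK]. The types of $T^R$ are the probability measures on the type spaces of $T$, so a theory of independence for $T^R$ is a theory of independence for measures.

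When $T$ is stable, so is $T^R$, and forking in $T^R$ was described in [BK]. Much less is known for unstable $T$. If $T$ has the independence property then $T^R$ has $\mathrm{TP}_2$ [Be], and the general theory of forking gives little information. Andrews, Goldbring and Keisler [AGK2, AGK3], continuing work of Ealy and Goldbring [EG], set out to understand dividing and thorn independence in $T^R$. They compared these relations with independence of events and with independence at almost every sample point. This gives necessary conditions (for instance [AGK2, Lemma 6.4.5]), but not a characterization.

In this paper we characterize dividing, forking and thorn-forking, for every $T$ and over every base $C$. Fix a tuple $a$, and compare the joint law of $(a,b,C)$ with that of $(a,b',C)$, where $b\equiv_C b'$ range over a sufficiently saturated model $\cu N_0\supseteq C$.

\begin{itemize}
\item $\tp(a/\cu N_0)$ does not fork over $C$ if and only if the two laws are always \emph{equal} (Theorem \ref{t-fork}). Thus the non-forking global types of any randomization are exactly the invariant ones.
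\item $\tp(a/\cu N_0)$ does not thorn-fork over $C$ only if the two laws are always \emph{nowhere singular}. Thorn independence is exactly the relation obtained from this condition by forcing the extension axiom (Theorem \ref{t-thorn}).
\item A partial type $\pi(x,b)$ does not divide over $C$ if and only if, for all $b_1,\ldots,b_n\equiv_C b$, some \emph{average} $\frac1n\sum_k\tp(a'b_k/C)$ satisfies $\pi$ (Theorem \ref{t-div}).
\end{itemize}

We draw two main consequences. First, forking equals dividing over $C$ precisely when the space of global types has a fixed point property (Theorem \ref{t-fp}). This holds over all finite sets when $T$ is $\aleph_0$-categorical with an amenable automorphism group (Theorem \ref{t-cat}). Thus the conclusion of the Chernikov--Kaplan theorem for $\mathrm{NTP}_2$ theories [CK] holds over finite sets in the randomization of the random graph, which has $\mathrm{TP}_2$.

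Second, thorn independence in $T^R$ is never symmetric, never has finite character, and never agrees with forking (Theorem \ref{t-asym}). For stable $T$ it is nevertheless a strict countable independence relation. This refutes the assertion, made in [AGK2, Remarks 2.2.4] and in [AGK3, Section 2.2], that countable independence relations are symmetric. For stable $T$ we also identify the weakest symmetric strict countable independence relation. It says that the joint law is \emph{equivalent} to the independent one (Theorem \ref{t-stable}). As in [AGK2], thorn independence is taken in the real sorts. We do not study its local character for unstable $T$.

For NIP theories, the equivalence of non-forking with Lascar invariance goes back to Shelah; see [HP, Proposition 2.1]. A specially constructed theory with the independence property and bounded non-forking appears in [CKS]. In randomizations the equivalence holds for a reason unrelated to NIP. Two conjugates of a tuple can be glued along an independent event, and the result is a third conjugate from which that event cannot be seen. The closest precedent is Ben Yaacov's theorem that types in $T^R$ are Lascar types [Be]. Our criterion for dividing involves Kelley's intersection number [Kel]; related fractional Helly conditions are used to study first order dividing in [CJ]. The fixed point property is a convex analogue of those in [KLM] and [MS].

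Section 2 collects background, and Section 3 sets up the gluing construction. Sections 4, 5 and 6 treat forking, dividing and thorn independence, in that order.

\section{Preliminaries}

We use continuous model theory as in [BBHU]. Throughout, $T$ is a complete first order theory in a countable signature whose models have at least two elements. We work in a saturated model $\cu N=(\cu K,\cu E)$ of $T^R$ of inaccessible cardinality, where $\cu K$ is the sort of random elements and $\cu E$ is the sort of events. As usual, the inaccessible cardinal is only a convenience. The letters $A,B,C,D$ denote small sets, which may meet both sorts. Tuples may have any small length. Unless we say otherwise, $a$ enumerates $A$ and $c$ enumerates $C$.

\subsection{The Theory $T^R$}

We regard an event as a random element of $\{0,1\}$. Accordingly, first order formulas may contain Boolean variables, and the event $\ev{\varphi(b)}$ is defined for tuples $b$ from both sorts. The results quoted below cover this case, since we may add two new named points to the models of $T$.

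A \emph{Borel formula} is built from first order formulas by negations and countable disjunctions. It involves only countably many variables. The event $\ev{W(b)}$ is defined for every Borel formula $W(y)$, and we write $\mu W(b)$ for its probability. The \emph{law} of $b$ is the measure $\lambda_b\colon W\mapsto\mu W(b)$ on the Baire subsets of $S_y(T)$. We write $\sigma(B)$ for the complete subalgebra of $\cu E$ consisting of the events $\ev{W(b)}$ with $b$ from $B$.

\begin{result}\label{r-qe} \textup{([BK], Section 2)}
\begin{enumerate}
\item The map $\tp(b)\mapsto\lambda_b$ is a homeomorphism from $S_y(T^R)$ onto the space of probability measures on $S_y(T)$.
\item \textup{(Fullness)} In every model of $T^R$, for each first order $\varphi$ and each $b$ there is $a$ with $\ev{\varphi(a,b)}=\ev{\exists x\,\varphi(x,b)}$. In particular, given tuples $b_1,\ldots,b_n$ and a partition $G_1,\ldots,G_n$ in the model, the model contains a tuple that agrees with $b_k$ on $G_k$ for each $k$.
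\end{enumerate}
\end{result}

By (1), a type $p(x)$ over $B$ is a finitely additive probability $\varphi\mapsto p(\varphi)$ on the first order formulas $\varphi(x,b)$ with $b$ from $B$, which has the correct values on formulas without $x$. So $S_x(B)$ and the space $S_x(\cu N)$ of global types are compact convex sets.

An \emph{affine formula} is a real linear combination $\Phi$ of formulas $\mu\varphi$. We also write $\Phi=\BE f$, where $f$ is the corresponding combination of indicator functions. An \emph{affine condition} has the form $\Phi\ge r$. By the Hahn--Banach theorem, disjoint compact convex sets of types are strictly separated by affine formulas. If $m$ is a tuple in a model of $T$, then $\ti m$ denotes a tuple in $\cu N$ whose law is the point mass at $\tp(m)$.

\begin{result}\label{r-dcl} \textup{([AGK1]; see [AGK2], Section 4.3)}
In $\cu N$ we have $\acl=\dcl$, and the events in $\dcl(B)$ are those in $\sigma(B)$. If $e\in\cu K\cap\dcl(b)$, then $\sigma(eb)=\sigma(b)$, and there are first order formulas $\theta_j$, $j\in\mathbb N$, such that $T\models\forall y\,\exists^{\le1}u\,\theta_j(u,y)$ and $\bigsqcup_j\ev{\theta_j(e,b)}=\top$.
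\end{result}

\subsection{Ternary Relations}

Our terminology comes from [Ad] and [EG]. The \emph{basic axioms} for a ternary relation $\ind$ on small sets are invariance under automorphisms, monotonicity on both sides, and the following three, where $D\subseteq C\subseteq B$ in the first two.
\begin{itemize}
\item Base monotonicity: $A\ind_D B$ implies $A\ind_C B$.
\item Transitivity: $B\ind_C A$ and $C\ind_D A$ imply $B\ind_D A$.
\item Normality: $A\ind_C B$ implies $AC\ind_C B$.
\end{itemize}
We also consider the following properties.
\begin{itemize}
\item Extension: if $A\ind_C B$ and $B\subseteq\widehat B$, then $A'\ind_C\widehat B$ for some $A'\equiv_{BC}A$.
\item Finite (countable) character: $A\ind_C B$ holds as soon as it holds for all finite (countable) subsets of $A$.
\item Local character: for each $A$ there is a small $\kappa$ such that every $B$ has a subset $C$ with $|C|<\kappa$ and $A\ind_C B$.
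\item Anti-reflexivity: $e\ind_C e$ implies $e\in\acl(C)$.
\item Symmetry: $A\ind_C B$ implies $B\ind_C A$.
\end{itemize}
A \emph{strict countable independence relation} satisfies the basic axioms, extension, countable character, local character and anti-reflexivity.

Write $A\ind^*_C B$ if for every small $\widehat B\supseteq BC$ there is $A'\equiv_{BC}A$ with $A'\ind_C\widehat B$. Let $\pi(x,y)$ be a partial type over $C$. Then $\pi(x,b)$ \emph{divides} over $C$ if $\bigcup_i\pi(x,b_i)$ is inconsistent for some $C$-indiscernible sequence $(b_i)_{i\in\mathbb N}$ with $b_0\equiv_C b$. The relations we study are these.
\begin{itemize}
\item $A\ind^d_C B$ means that $\tp(A/BC)$ does not divide over $C$. \emph{Forking independence} is $\ind^f=(\ind^d)^*$.
\item $A\ind^M_C B$ means that $\acl(AD)\cap\acl(BD)=\acl(D)$ whenever $C\subseteq D\subseteq\acl(BC)$. \emph{Thorn independence} is $\thind=(\ind^M)^*$.
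\end{itemize}
The partial type $\pi(x,b)$ \emph{forks} over $C$ if it has no realization $a$ with $a\ind^f_C b$. The relation $\thind$ satisfies the basic axioms, extension and anti-reflexivity [EG, Section 3].

\begin{result}\label{r-stable}
Suppose $T$ is stable. Then $T^R$ is stable \textup{[BK, Theorem 5.14]}. Hence $\ind^f$ is a symmetric strict countable independence relation with finite character, and local character holds with $\kappa=(|A|+\aleph_0)^+$ \textup{[BBHU, Section 14]}. Every type over every set has a unique non-forking extension, because types in $T^R$ are Lascar types \textup{[Be]}.
\end{result}

\section{Mixtures of Conjugates}

\subsection{Independent Events}

We write $\cu A\perp_{\cu C}\cu B$ for conditional independence of families of events over a subalgebra $\cu C$, and $\mu(H\mid\cu C)$ for conditional probability.

\begin{df}
A small model $\cu N_0=(\cu K_0,\cu E_0)\prec\cu N$ is \emph{rich over} $C$ if it contains $C$ and is $(|C|+\aleph_0)^+$-saturated.
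\end{df}

The set $Y$ in the next lemma need not lie in $\cu N_0$.

\begin{lemma}\label{l-fresh}
Let $\cu N_0$ be rich over $C$. Let $D\subseteq\cu N_0$ and $Y\subseteq\cu N$ have size at most $|C|+\aleph_0$, and let $X$ be a countable tuple of events. There is $X'\equiv_D X$ in $\cu E_0$ with $X'\perp_{\sigma(D)}\sigma(YD)$. These two conditions determine $\tp(X'/YD)$.
\end{lemma}

\begin{proof}
Let $\cu B\subseteq\cu E_0$ be the least complete subalgebra for which all the functions $\mu(F\mid\cu E_0)$, $F\in\sigma(YD)$, are measurable. It contains $\sigma(D)$ and has density character at most $|C|+\aleph_0$. Atomless probability algebras have quantifier elimination. So by saturation, the relatively independent product of $\cu B$ and $\sigma(XD)$ over $\sigma(D)$ embeds in $\cu E_0$ over $\cu B$. Let $X'$ be the image of $X$. Then $X'\equiv_D X$ by Result \ref{r-qe}. For $H\in\sigma(X')$ and $F\in\sigma(YD)$,
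\[
\mu(H\sqcap F)=\int_H\mu(F\mid\cu E_0)=\int\mu(H\mid\sigma(D))\,\mu(F\mid\cu E_0)=\int_F\mu(H\mid\sigma(D)).
\]
This is the required independence. The formula also determines the joint law of $X'YD$.
\end{proof}

By choosing $\cu N_0$ large, we can apply the lemma to arbitrary small $D$ and $Y$.

\begin{lemma}\label{l-mix}
Let $G_1,\ldots,G_n$ be a partition independent of $\sigma(eb_1\ldots b_n)$, and let $d$ agree with $b_k$ on $G_k$. Then for every Borel formula $W$,
\begin{equation}\label{e-mix}
\mu(\ev{W(e,d)}\sqcap G_k)=\mu(G_k)\,\mu W(e,b_k).
\end{equation}
If $C\subseteq e$ and $b_k\equiv_C b$ for all $k$, then $d\equiv_C b$ and the partition is independent of $\sigma(Cd)$.
\end{lemma}

\begin{proof}
The events $\ev{W(e,d)}$ and $\ev{W(e,b_k)}$ agree on $G_k$, which gives \eqref{e-mix}. Under the additional hypothesis, $\mu(\ev{W(c,d)}\sqcap G_k)=\mu(G_k)\,\mu W(c,b)$. Summing over $k$ gives $d\equiv_C b$, and the independence follows.
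\end{proof}

\begin{lemma}\label{l-bessel}
Suppose the events $H_i$, $i\in\mathbb N$, are conditionally independent over $\cu C$, and $\mu(H_i\mid\cu C)=h$ for all $i$. Then $\mu(F\sqcap H_i)\to\int_F h$ for every event $F$.
\end{lemma}

\begin{proof}
The functions $1_{H_i}-h$ are uniformly bounded and pairwise orthogonal, so they tend weakly to $0$ in $L^2$.
\end{proof}

\subsection{Three Splitting Relations}

If $b\equiv_C b'$, then the laws $\lambda_{abc}$ and $\lambda_{ab'c}$ on $S_{xyz}(T)$ have the same marginal on $S_{yz}(T)$. We call them \emph{nowhere singular} if there are no Borel formulas $V(y,z)$ and $W(x,y,z)$ with $\mu V(b,c)>0$ and
\begin{equation}\label{e-sing}
\ev{V(b,c)}\sqsubseteq\ev{W(a,b,c)},\qquad \ev{V(b',c)}\sqsubseteq\ev{\neg W(a,b',c)}.
\end{equation}
Two measures are \emph{equivalent} if they have the same null sets.

\begin{df}
We write $A\ind^i_C B$, $A\ind^q_C B$, or $A\ind^n_C B$ if for all countable tuples $b\equiv_C b'$ from $B$, the laws $\lambda_{abc}$ and $\lambda_{ab'c}$ are respectively equal, equivalent, or nowhere singular.
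\end{df}

These relations are invariant and monotone, and $\ind^i\Rightarrow\ind^q\Rightarrow\ind^n$. The first is the usual relation of non-splitting.

\section{Forking in $T^R$}

\subsection{Forking and Invariance}

\begin{thm}\label{t-fork}
Let $\cu N_0$ be rich over $C$. For every $A$, the following are equivalent:
\begin{enumerate}
\item $A\ind^d_C\cu N_0$;
\item $\sigma(ACb)\perp_{\sigma(Cb)}\cu E_0$ for every finite tuple $b$ in $\cu N_0$;
\item $A\ind^i_C\cu N_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): Let $F=\ev{\varphi(a,b,c)}$, let $H\in\cu E_0$, and put $h=\mu(H\mid\sigma(Cb))$. By Lemma \ref{l-fresh} there are realizations $H=H_0,H_1,\ldots$ of $\tp(H/Cb)$ that are conditionally independent over $\sigma(Cb)$. The sequence $(bH_i)_i$ is $C$-indiscernible by Result \ref{r-qe}. So there is $a'$ with $a'bH_i\equiv_C abH$ for all $i$. Put $F'=\ev{\varphi(a',b,c)}$. By Lemma \ref{l-bessel},
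\[
\mu(F\sqcap H)=\lim_i\mu(F'\sqcap H_i)=\int_{F'}h=\int_F h.
\]
Such events $F$ are dense in $\sigma(ACb)$, so $\mu(H\mid\sigma(ACb))=h$.

(2)$\Rightarrow$(3): Let $b\equiv_C b'$ be finite tuples in $\cu N_0$, let $\varphi$ be first order, and let $a_0$ be the finite part of $a$ that occurs in $\varphi(a,b,c)$. By Lemma \ref{l-fresh} there is $G\in\cu E_0$ of probability $1/2$ that is independent of $\sigma(a_0Cbb')$. Let $d\in\cu N_0$ agree with $b$ on $G$ and with $b'$ on $\neg G$. By Lemma \ref{l-mix}, $G$ is independent of $\sigma(Cd)$. By (2), applied to $d$, it is then independent of $\sigma(ACd)$. So \eqref{e-mix} gives
\[
\tfrac12\mu\varphi(a,b,c)=\mu(\ev{\varphi(a,d,c)}\sqcap G)=\mu(\ev{\varphi(a,d,c)}\sqcap\neg G)=\tfrac12\mu\varphi(a,b',c).
\]

(3)$\Rightarrow$(1): If (1) fails, then by compactness a single condition in $\tp(a/Cb)$ divides over $C$, for some finite $b$ in $\cu N_0$. By saturation, the witnessing sequence may be taken in $\cu N_0$. But by (3), $a$ satisfies the condition along the whole sequence.
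\end{proof}

A global type is \emph{$C$-invariant} if it is fixed by $\Aut(\cu N/C)$.

\begin{cor}\label{c-fork}
For every $T$, we have $\ind^f=(\ind^i)^*$ in $\cu N$. Moreover:
\begin{enumerate}
\item A partial type does not fork over $C$ if and only if it extends to a $C$-invariant global type.
\item An affine condition $\Phi\ge r$ forks over $C$ if and only if $\sup_x(\Phi+\Psi)<r$ for some finite sum $\Psi$ of differences $\Theta(x,d)-\Theta(x,d')$, where $\Theta$ is affine over $C$ and $d\equiv_C d'$.
\end{enumerate}
\end{cor}

\begin{proof}
Every small set lies in a model that is rich over $C$, so the equation follows from Theorem \ref{t-fork}. Invariance is expressed by the closed conditions $\mu\varphi(x,d,c)=\mu\varphi(x,d',c)$ for $d\equiv_C d'$, so (1) follows by compactness. The sums $\Psi$ in (2) form a vector space, whose common zeros in $S_x(\cu N)$ are the $C$-invariant types. By the minimax theorem, $\inf_\Psi\sup_x(\Phi+\Psi)$ is the maximum of $\Phi$ on these types, or $-\infty$ if there are none. This gives (2).
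\end{proof}

A non-splitting type over a rich model extends in the usual way to an invariant global type. So the conditions of Theorem \ref{t-fork} are also equivalent to $A\ind^f_C\cu N_0$.

Condition (2) of the theorem says that the event sort detects all forking, provided that the base is allowed to grow. The next example shows that the proviso is needed.

\begin{ex}
Let $T=\DLO$, the theory of dense linear order without endpoints. Take rationals $u<v<w$ and an event $G$ of probability $1/2$. Let $d$ agree with $\ti u$ on $G$ and with $\ti w$ on $\neg G$, and put $B=\{d,\ti u\}$. The element $\ti v$ is almost surely different from both members of $B$, and $\sigma(\ti v)$ is trivial. So over $\emptyset$ it is pointwise thorn independent from $B$, and its events are independent from those of $B$. However, $\sigma(d)$ is trivial, while
\[
G=\ev{d<\ti v}=\ev{d=\ti u}\in\sigma(\ti v d)\cap\sigma(B).
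\]
Thus the conjunction of pointwise thorn independence with the relation $\sigma(AC)\perp_{\sigma(C)}\sigma(BC)$ fails base monotonicity. Conjunctions of this kind are proposed as independence relations in [AGK2] and [AGK3]. We use none of the results stated there about them.
\end{ex}

\section{Dividing in $T^R$}

\subsection{The General Case}

\begin{thm}\label{t-div}
Let $\pi(x,y)$ be a partial type over $C$. Then $\pi(x,b)$ does not divide over $C$ if and only if for all $n\ge1$ and all $b_1,\ldots,b_n\equiv_C b$ there is $a$ such that the type
\[
\frac1n\sum_{k=1}^n\tp(ab_k/C)
\]
satisfies $\pi$.
\end{thm}

\begin{proof}
Suppose $\pi(x,b)$ does not divide over $C$, and let $b_1,\ldots,b_n\equiv_C b$. Choose independent partitions $G^i_1,\ldots,G^i_n$, for $i\in\mathbb N$, into events of probability $1/n$, jointly independent of $\sigma(Cb_1\ldots b_n)$. Let $d_i$ agree with $b_k$ on $G^i_k$. For distinct $i_1,\ldots,i_m$, Lemma \ref{l-mix} applied to the common refinement gives
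\[
\tp(d_{i_1}\ldots d_{i_m}/C)=n^{-m}\sum_{k_1,\ldots,k_m}\tp(b_{k_1}\ldots b_{k_m}/C).
\]
So $(d_i)$ is $C$-indiscernible and $d_0\equiv_C b$. Let $a$ realize $\bigcup_i\pi(x,d_i)$. For each first order $\varphi$, Lemma \ref{l-bessel} gives
\[
\mu\varphi(a,d_i,c)=\sum_k\mu(\ev{\varphi(a,b_k,c)}\sqcap G^i_k)\longrightarrow\frac1n\sum_k\mu\varphi(a,b_k,c).
\]
The average is therefore a limit of types that satisfy $\pi$, and so it satisfies $\pi$.

Conversely, assume the averaging condition. Let $(b_k)_{k\in\mathbb N}$ be $C$-indiscernible with $b_0\equiv_C b$, and fix $m$. For each $n$, choose $a_n$ such that $\frac1n\sum_{k<n}\tp(a_nb_k/C)$ satisfies $\pi$, and put
\[
q_n(x,y_0,\ldots,y_m)=\frac1n\sum_{k<n}\tp(a_nb_kb_{k+1}\ldots b_{k+m}/C).
\]
This is a type over $C$ that extends $\tp(b_0\ldots b_m/C)$ and satisfies $\pi(x,y_0)$. Also, for every first order $\varphi$,
\[
|q_n(\varphi(x,y_j,c))-q_n(\varphi(x,y_0,c))|\le j/n.
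\]
So any cluster point of $(q_n)$ extends $\tp(b_0\ldots b_m/C)$ and satisfies $\pi(x,y_j)$ for all $j\le m$. Thus $\bigcup_{j\le m}\pi(x,b_j)$ is consistent for every $m$.
\end{proof}

\begin{cor}\label{c-div}
\
\begin{enumerate}
\item For an affine formula $\Phi(x,y)$ over $C$, the following are equivalent:
\begin{enumerate}
\item $\Phi(x,b)\ge r$ does not divide over $C$;
\item $\sup_x\frac1n\sum_k\Phi(x,b_k)\ge r$ whenever $b_1,\ldots,b_n\equiv_C b$;
\item some global type satisfies $\Phi(x,b')\ge r$ for all $b'\equiv_C b$.
\end{enumerate}
\item $a\ind^d_C b$ if and only if no affine condition in $\tp(a/Cb)$ divides over $C$.
\item Let $m,e$ be tuples in a big model of $T$, and let $f(x,y)$ be a linear combination of indicator functions of formulas. Then $\BE f(x,\ti m)\ge r$ does not divide over $\ti e$ if and only if $\max_x\frac1n\sum_k f(x,m_k)\ge r$ whenever $m_1,\ldots,m_n\equiv_e m$.
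\end{enumerate}
\end{cor}

\begin{proof}
(1) Suprema are attained in $\cu N$, so (a) and (b) are equivalent by Theorem \ref{t-div}. Clearly (c) implies (b). Repetitions are allowed in (b), so by continuity it holds for all convex combinations. The minimax theorem then shows that any finitely many of the conditions in (c) are consistent.

(2) For fixed $b_1,\ldots,b_n$, the averages in Theorem \ref{t-div} form a continuous affine image of $S_x(Cb_1\ldots b_n)$. If $\tp(ab/C)$ is outside this compact convex set, then an affine condition separates them, and that condition divides. The other direction is trivial.

(3) Necessity follows from (1), applied to $\ti m_1,\ldots,\ti m_n$. For sufficiency, let $b_1,\ldots,b_n\equiv_{\ti e}\ti m$. The statement $\exists x\,(\frac1n\sum_k f(x,y_k)\ge r)$ is first order. By compactness, it follows from finitely many formulas $\psi(y_k,z)$ with $\psi\in\tp(me)$. So it holds of $b_1,\ldots,b_n$ with probability one, and Fullness gives (b).
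\end{proof}

When $f$ is the indicator function of $\varphi$, part (3) says that $\mu\varphi(x,\ti m)\ge r$ divides over $\ti e$ exactly when $r$ exceeds Kelley's intersection number of the family of sets defined by $\varphi(x,m')$, $m'\equiv_e m$.

\subsection{When Forking Equals Dividing}

\begin{thm}\label{t-fp}
Fix $C$ and a tuple of variables $x$. The following are equivalent:
\begin{enumerate}
\item every partial type in $x$ that forks over $C$ divides over $C$;
\item every affine condition in $x$ that forks over $C$ divides over $C$;
\item every non-empty closed convex $\Aut(\cu N/C)$-invariant subset of $S_x(\cu N)$ contains a fixed point.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I$ be the compact convex set of $C$-invariant global types. It is trivial that (1) implies (2). Note also that (2) implies $I\ne\emptyset$, since the condition $0\ge0$ does not divide.

(3)$\Rightarrow$(2): If an affine condition does not divide, then the types in Corollary \ref{c-div} (1)(c) form a set as in (3). A fixed point of this set shows that the condition does not fork.

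(2)$\Rightarrow$(3): Suppose $K$ is as in (3) and misses $I$. Choose an affine condition that holds on $K$ and fails everywhere on $I$. It forks by Corollary \ref{c-fork}. All its conjugates hold on $K$, so it does not divide.

(2)$\Rightarrow$(1): Call a map $\alpha=\frac1n\sum_k g_k$ on $S_x(\cu N)$, with $g_k\in\Aut(\cu N/C)$, an \emph{average}. Averages are closed under composition and fix $I$ pointwise. If $\Phi(x,b)$ is affine, then so is $\Phi\circ\alpha=\frac1n\sum_k\Phi(x,g_k^{-1}b)$, and the two agree on $I$. By (2) and Corollary \ref{c-div}, whenever $r>\max_I\Phi$ there is an average $\alpha$ with $\Phi\circ\alpha<r$ everywhere.

Suppose $\pi(x,b)$ forks over $C$. The compact set $P$ of its global extensions misses $I$. So $P$ is covered by finitely many sets $\{\Phi_j>r_j\}$, $1\le j\le l$, with $\Phi_j$ affine and $r_j>\max_I\Phi_j$. Choose averages $\alpha_1,\ldots,\alpha_l$ one after another so that
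\[
\Phi_j\circ\alpha_1\circ\cdots\circ\alpha_j<r_j\quad\text{everywhere}.
\]
Let $\alpha=\alpha_1\circ\cdots\circ\alpha_l=\frac1n\sum_k g_k$. Then $\Phi_j\circ\alpha<r_j$ for all $j$, so the range of $\alpha$ misses $P$. Put $b_k=g_k^{-1}b$. For any $a$, the type $\frac1n\sum_k\tp(ab_k/C)$ corresponds to the restriction of $\alpha(\tp(a/\cu N))$ to $Cb$, so it does not satisfy $\pi$. By Theorem \ref{t-div}, $\pi(x,b)$ divides over $C$.
\end{proof}

\subsection{The $\aleph_0$-Categorical Case}

In this subsection $T$ is $\aleph_0$-categorical, with countable model $\cu M$. A \emph{Keisler measure} is a finitely additive probability on the formulas in $x$ with parameters in $\cu M$.

Let $c$ be a finite tuple in $\cu N$. Let $s_1,\ldots,s_l$ be the complete types of $T$ for which $E_i=\ev{s_i(c)}$ has positive probability. Choose $c_i$ in $\cu M$ realizing $s_i$, and put $\Gamma_i=\Aut(\cu M/c_i)$. Fix a copy $\ti M$ of $\cu M$ in $\cu N$. The tuple that agrees with $\ti c_i$ on each $E_i$ has the same type as $c$. So, after moving $\ti M$ by an automorphism, we may assume that this tuple is $c$. Each global type $p(x)$ then gives Keisler measures
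\[
\nu_i^p(\varphi(x,m))=p(\varphi(x,\ti m)\wedge s_i(c))/\mu(E_i).
\]

\begin{thm}\label{t-cat}
\
\begin{enumerate}
\item The map $p\mapsto(\nu^p_1,\ldots,\nu^p_l)$ is a bijection from the global types that do not fork over $c$ onto the tuples $(\nu_1,\ldots,\nu_l)$ in which $\nu_i$ is a $\Gamma_i$-invariant Keisler measure.
\item Forking equals dividing over all finite sets in $T^R$ if and only if, for every $x$ and every finite $e$ in $\cu M$, every non-empty closed convex $\Aut(\cu M/e)$-invariant set of Keisler measures in $x$ has a fixed point.
\item If the topological group $\Aut(\cu M)$ is amenable, then forking equals dividing over all finite sets in $T^R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $b$ be a finite tuple in $\cu N$. Let $t$ range over the complete types of $T$ with $w_t=\mu\, t(b,c)>0$, and let $i(t)$ be the index with $s_{i(t)}\subseteq t$. Choose any $b_t$ in $\cu M$ such that $(b_t,c_{i(t)})$ realizes $t$.

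\emph{Claim.} For every global type $p$ there is $b'\equiv_c b$ such that for all $\varphi$,
\begin{equation}\label{e-cat}
p(\varphi(x,b',c))=\sum_t w_t\,\nu^p_{i(t)}(\varphi(x,b_t,c_{i(t)})).
\end{equation}

\emph{Proof of Claim.} Let $a$ realize $p$ over a sufficiently saturated small model $\cu N_0\supseteq\ti Mc$. By Lemma \ref{l-fresh}, there is a partition $(G_t)\equiv_c(\ev{t(b,c)})$ in $\cu E_0$ that is conditionally independent of $\sigma(a\ti Mc)$ over $\sigma(c)$. Thus $G_t\sqsubseteq E_{i(t)}$, and for $F\in\sigma(a\ti Mc)$ we have $\mu(F\sqcap G_t)=w_t\,\mu(F\sqcap E_{i(t)})/\mu(E_{i(t)})$. The tuple $b'$ that agrees with $\ti b_t$ on $G_t$ is as required.

(1) By Corollary \ref{c-fork}, the non-forking global types are the $c$-invariant ones. Suppose $p$ is $c$-invariant. If $m\equiv_{c_i}m'$, then replacing $\ti m$ by $\ti m'$ on $E_i$ does not change its type over $c$. Hence $\nu_i^p$ is $\Gamma_i$-invariant. Also, \eqref{e-cat} holds with $b$ in place of $b'$, so these measures determine $p$.

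Conversely, put invariant measures $\nu_i$ into the right side of \eqref{e-cat}. By homogeneity of $\cu M$, the value does not depend on the choice of the $b_t$. So it depends only on $\varphi$ and $\tp(b/c)$, and is unchanged when $b$ is lengthened. It is finitely additive in $\varphi$, and is correct when $x$ does not occur in $\varphi$. Hence it defines a $c$-invariant global type, whose measures are the $\nu_i$.

(2) Assume the fixed point property. We verify condition (2) of Theorem \ref{t-fp}. Suppose $\BE f(x,b,c)\ge r$ does not divide over $c$, and let $p$ satisfy all its conjugates over $c$. Put
\[
L_i(\nu)=\sum_{i(t)=i}w_t\int f(x,b_t,c_i)\,d\nu.
\]
Given $g_i\in\Gamma_i$, apply the Claim to the tuples $g_{i(t)}^{-1}b_t$. This gives $\sum_iL_i(g_i\nu_i^p)\ge r$. Hence $\sum_iL_i(\nu_i)\ge r$ whenever each $\nu_i$ lies in the closed convex hull of the $\Gamma_i$-orbit of $\nu_i^p$. Choose each $\nu_i$ to be a fixed point. The invariant type given by (1) satisfies $\BE f(x,b,c)\ge r$, so this condition does not fork.

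Conversely, let $K$ be a non-empty closed convex $\Aut(\cu M/e)$-invariant set without a fixed point. By separation, there are $f(x,m)$ and $r$ such that $\int f\,d\nu\ge r$ for all $\nu\in K$, and $\int f\,d\nu<r$ for all invariant $\nu$. By (1), the condition $\BE f(x,\ti m)\ge r$ forks over $\ti e$. If $m_1,\ldots,m_n\equiv_e m$ in $\cu M$, then $\frac1n\sum_kf(x,m_k)$ has integral at least $r$ against any $\nu\in K$, so its maximum is at least $r$. Since $\cu M$ is $\aleph_0$-saturated, Corollary \ref{c-div} (3) shows that the condition does not divide over $\ti e$.

(3) Amenability means that every continuous affine action on a non-empty compact convex set has a fixed point. It passes to open subgroups (see [GH]), and so to each $\Aut(\cu M/e)$. Now apply (2).
\end{proof}

\begin{ex}
Part (3) applies to the random graph, the generic $K_n$-free graphs and $(\mathbb Q,<)$; see [AKL]. The invariant Keisler measures in one variable on $(\mathbb Q,<)$ are the convex combinations of the types at $\pm\infty$. So in $\DLO^R$, for $a\in\cu K$ and a non-empty finite tuple $b$ in $\cu K$, each of $a\ind^d_\emptyset b$ and $a\ind^f_\emptyset b$ is equivalent to the following statement: almost surely $a<\min b$ or $a>\max b$, and the event $\ev{a<\min b}$ is independent of $\sigma(b)$.

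On the other hand, the dense circular order has no invariant Keisler measure in one variable. In its randomization, the type of any random element over $\emptyset$ forks over $\emptyset$.
\end{ex}

\section{Thorn Independence in $T^R$}

\subsection{The General Case}

\begin{thm}\label{t-thorn}
If $\cu N_0$ is rich over $C$, then $A\ind^M_C\cu N_0$ if and only if $A\ind^n_C\cu N_0$. Consequently $\thind=(\ind^n)^*$, for every $T$.
\end{thm}

\begin{proof}
Suppose $b\equiv_C b'$ in $\cu N_0$, and that $V,W$ satisfy \eqref{e-sing} with $\mu V(b,c)>0$. Take $G\in\cu E_0$ of probability $1/2$ and independent of $\sigma(Cbb')$. Let $d$ agree with $b$ on $G$ and with $b'$ on $\neg G$, and put $D=Cd$. By \eqref{e-sing},
\[
F:=\ev{V(d,c)}\sqcap G=\ev{V(d,c)\wedge W(a,d,c)},
\]
so $F\in\cu E_0\cap\sigma(AD)$. By Lemma \ref{l-mix}, $\mu(F)>0$ and $G$ is independent of $\sigma(D)$. Since $F\sqsubseteq G$, it follows that $F\notin\sigma(D)$. By Result \ref{r-dcl}, $A\ind^M_C\cu N_0$ fails.

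Conversely, suppose $C\subseteq D\subseteq\cu N_0$ and that $e\in\cu N_0$ lies in $\dcl(AD)\setminus\dcl(D)$. Take a countable tuple $d$ from $D$ with $e\in\dcl(ad)$. There is a Borel formula $W(x,w,u)$ such that
\[
\ev{W(a,d,e')}=\ev{e'=e}\quad\text{for every $e'$ in the sort of $e$}.
\]
Indeed, if $e$ is an event, write $e=\ev{U(a,d)}$ and let $W$ be $u\leftrightarrow U(x,w)$. Otherwise take $\theta_j$ as in Result \ref{r-dcl}. Since $\sigma(ead)=\sigma(ad)$, there are Borel formulas $U_j$ with $\ev{U_j(a,d)}=\ev{\theta_j(e,a,d)}$. Let $W$ be $\bigvee_j(U_j(x,w)\wedge\theta_j(u,x,w))$.

Since $e\notin\dcl(Cd)$, saturation gives $e',e''\in\cu N_0$ with $e'\ne e$, $e'\equiv_{Cd}e$, and $e''e\equiv_{Cd}ee'$. Put $b=(d,e,e')$ and $b'=(d,e'',e)$, so that $b\equiv_C b'$. Let $V$ say that the last two coordinates differ. Then $\mu V(b)>0$, while
\[
\ev{W(a,d,e)}=\top,\qquad \ev{V(b')}=\ev{e''\ne e}=\ev{\neg W(a,d,e'')}.
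\]
So \eqref{e-sing} holds, and $A\ind^n_C\cu N_0$ fails. The last assertion follows because every small set lies in a model that is rich over $C$.
\end{proof}

The next theorem rests on the erasure channel of information theory. The set $A_k$ records the outcome of $H$, except on the event $F_k$, where the outcome is erased.

\begin{thm}\label{t-asym}
Let $T$ and $C$ be arbitrary. Let $H,F_1,F_2,\ldots$ be independent events of probability $1/2$, jointly independent of $\sigma(C)$, and put $A_k=\{F_k,\ H\sqcap\neg F_k\}$. Then $A_1\ldots A_n\thind_C H$ for every $n$, but each of the following is false:
\[
H\thind_C A_1,\qquad \textstyle\bigcup_kA_k\thind_C H,\qquad A_1\ind^f_C H.
\]
Thus in $T^R$ the relation $\thind$ is not symmetric, does not have finite character, and differs from $\ind^f$.
\end{thm}

\begin{proof}
Let $\widehat B\supseteq CH$ be small. After moving $F_1,\ldots,F_n$ over $CH$, we may assume that they are jointly independent of $\sigma(\widehat B)$. Let $a$ enumerate $A_1\ldots A_n$. On $F_1\sqcap\cdots\sqcap F_n$, the tuple $a$ agrees with a fixed tuple $a_*$ of the constants $\top,\bot$. So for every Borel formula $U$ and every $b$ from $\widehat B$,
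\[
\mu U(a,b,c)\ge2^{-n}\mu U(a_*,b,c),
\]
and the right side depends only on $\tp(b/C)$. Suppose $b\equiv_C b'$ in $\widehat B$ satisfy \eqref{e-sing}. Then both $V\wedge\neg W$ and $V\wedge W$ have probability $0$ at $(a_*,b,c)$, so $\mu V(b,c)=0$. Hence $a\ind^n_C\widehat B$. By Theorem \ref{t-thorn}, $a\thind_C H$.

The event $H\sqcap\neg F_1$ lies in $\sigma(CHF_1)\cap\sigma(A_1)$ and not in $\sigma(CF_1)$. So $H\ind^M_C A_1$ fails, with $D=CF_1$. Next, $H=\bigsqcup_k(H\sqcap\neg F_k)$ is definable over $\bigcup_kA_k$ and not over $C$. Finally, $H\sqcap\neg F_1$ and $H$ are not conditionally independent over $\sigma(C)$, so $A_1\ind^f_C H$ fails by Theorem \ref{t-fork}.
\end{proof}

\begin{rmk}
In [AGK2] the sets $A,B,C,D$ are taken inside $\cu K$. Both theorems remain true with that convention. In Theorem \ref{t-thorn}, the tuples $b,b'$ may be chosen in $\cu K_0$, because every event has the form $\ev{u=v}$. In Theorem \ref{t-asym}, put two almost surely distinct random elements into $C$, and replace each event by its characteristic function with respect to them.
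\end{rmk}

\subsection{Symmetry and Finite Character}

We now show what finite character and symmetry require of an independence relation on $\cu N$.

\begin{df}
A relation $\ind$ is \emph{admissible} if it satisfies the basic axioms, extension and anti-reflexivity, and $A\ind_C B$ implies $\dcl(AC)\ind_C B$.
\end{df}

If $\ind$ is admissible and $A\ind_C B$, then extension gives $\dcl(AC)\ind_C\dcl(BC)$. By anti-reflexivity, $\dcl(AC)\cap\dcl(BC)=\dcl(C)$. In particular,
\begin{equation}\label{e-int}
\sigma(AC)\cap\sigma(BC)=\sigma(C).
\end{equation}
By base monotonicity and extension it also follows that $\ind\Rightarrow\thind$.

Every strict countable independence relation is admissible. Indeed, local character, base monotonicity and extension give $\dcl(AC)\ind_{AC}B$, and we can then apply normality and transitivity.

\begin{lemma}\label{l-adm}
Let $\ind$ be admissible and let $F,G$ be events with $F\ind_D G$. If $X$ is a finite tuple of events with $X\perp_{\sigma(DG)}\sigma(DGF)$, then $F\ind_D GX$.
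\end{lemma}

\begin{proof}
By extension and invariance, $F\ind_D\cu N_0$ for some $\cu N_0$ that is rich over $DG$. By Lemma \ref{l-fresh}, $\cu N_0$ contains some $X'\equiv_{DGF}X$. Now use monotonicity and invariance.
\end{proof}

The proof of part (1) below adapts the familiar argument that a canonical base can be recovered from a Morley sequence.

\begin{thm}\label{t-adm}
Let $T$ be arbitrary, and let $\ind$ be an admissible relation on $\cu N$.
\begin{enumerate}
\item If $\ind$ has finite character, then $\ind\Rightarrow(\ind^i)^*=\ind^f$.
\item If $\ind$ is symmetric, then $\ind\Rightarrow(\ind^q)^*$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $A\ind_C\cu N_0$, where $\cu N_0$ is rich over $C$. By extension, it suffices to prove $A\ind^i_C\cu N_0$ in case (1) and $A\ind^q_C\cu N_0$ in case (2). Note that $F\ind_D G$ whenever $C\subseteq D\subseteq\cu N_0$, $F\in\sigma(AD)$ and $G\in\cu E_0$.

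(1) Take such $D,F,G$. Let $F_0,F_1,\ldots$ realize $\tp(F/DG)$ and be conditionally independent over $\sigma(DG)$. Lemma \ref{l-adm} gives $F_n\ind_D GF_0\ldots F_{n-1}$. By the basic axioms and induction, $F_0\ldots F_n\ind_D G$. By finite character, $\{F_n:n\in\mathbb N\}\ind_D G$. The averages $\frac1n\sum_{k<n}1_{F_k}$ converge in $L^2$ to $\mu(F\mid\sigma(DG))$. By \eqref{e-int}, this limit is $\sigma(D)$-measurable, so $F\perp_{\sigma(D)}G$. This verifies condition (2) of Theorem \ref{t-fork}.

(2) Suppose that $b\equiv_C b'$ in $\cu N_0$ and $\mu W(a,b,c)=0<\mu W(a,b',c)$. Let $a_0$ be the countable part of $a$ that occurs in $W$. Take $G\in\cu E_0$ of probability $1/2$ and independent of $\sigma(a_0Cbb')$. Let $d$ agree with $b$ on $G$ and with $b'$ on $\neg G$. Put $D=Cd$ and $F=\ev{W(a,d,c)}$. Then $F\ind_D G$. By Lemma \ref{l-mix},
\[
F\sqcap G=\bot,\qquad \mu(F)>0,\qquad \mu(G\mid\sigma(D))=1/2.
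\]

Take $F'G'\equiv_D FG$ conditionally independent of $FG$ over $\sigma(D)$. Then $FGF'G'\equiv_D F'G'FG$. Lemma \ref{l-adm} gives $F\ind_D GF'G'$ and $F'\ind_D G'FG$. By the basic axioms, $FF'\ind_D GG'$. Put $X=G\sqcup G'$ and $Y=F\sqcup F'$. By symmetry we can apply base monotonicity on both sides, and we obtain $FF'\ind_{DXY}GG'$.

Since $F\sqcap G=F'\sqcap G'=\bot$, we have
\[
Z:=F\sqcap G'=F\sqcap X=G'\sqcap Y.
\]
So $Z\in\sigma(DXY)$ by \eqref{e-int}. An automorphism over $D$ that exchanges $FG$ with $F'G'$ fixes $X$ and $Y$, and therefore fixes $Z$. But it sends $Z$ to $F'\sqcap G$, which is disjoint from $Z$. Hence $Z=\bot$. This is a contradiction, because $\mu(Z)=\mu(F)/2>0$.
\end{proof}

\subsection{The Stable Case}

Assume now that $T$ is stable. For a type $p$ over $B$ and a set $D\supseteq B$, let $p|D$ be its non-forking extension to $D$. For types $p,q$ over the same set, write $p\sim q$ if they are equivalent as measures.

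\begin{df}
$A\ind^{ac}_C B$ means that $\tp(A/BC)\sim\tp(A/C)|BC$.
\end{df}

\begin{lemma}\label{l-density}
If $p\sim q$ are types over $B$, then $p|D\sim q|D$ for all $D\supseteq B$.
\end{lemma}

\begin{proof}
Let $b$ enumerate $B$, and let $f(x,y)$ be the Radon--Nikodym density of $q$ with respect to $p$. For $a$ realizing $p|D$ and $d$ from $D$, put
\[
q_D(\varphi(x,d))=\int_{\ev{\varphi(a,d)}}f(a,b).
\]
The types $p$ and $q$ have the same marginal $\lambda_b$, so $\BE(f(a,b)\mid\sigma(B))=1$. By Theorem \ref{t-fork} we have $\sigma(aB)\perp_{\sigma(B)}\sigma(D)$, so also $\BE(f(a,b)\mid\sigma(D))=1$. Hence $q_D$ is a type over $D$ that extends $q$.

As $D$ varies, the types $q_D$ fit together into a global type. It is $B$-invariant, because the global non-forking extension of $p$ is. By Corollary \ref{c-fork} and uniqueness, $q_D=q|D$. Thus $q|D$ is absolutely continuous with respect to $p|D$. Now exchange $p$ and $q$.
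\end{proof}

\begin{thm}\label{t-stable}
If $T$ is stable, then $\ind^f\Rightarrow\ind^{ac}\Rightarrow\thind$ are three different strict countable independence relations on $\cu N$. Among all such relations:
\begin{enumerate}
\item $\ind^f$ is the weakest with finite character;
\item $\ind^{ac}$ is the weakest that is symmetric;
\item $\thind$ is the weakest of all, and it is not symmetric.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Result \ref{r-stable} and Theorem \ref{t-adm}. For the other parts we use the following observation.

\emph{Claim.} Suppose $\cu N_0\supseteq D$ is $(|a|+|b|+|D|+\aleph_0)^+$-saturated. Then there is $b'\equiv_D b$ in $\cu N_0$ with $a\ind^f_D b'$.

\emph{Proof of Claim.} By local character, $a\ind^f_{D'}\cu N_0$ for some $D'$ with $D\subseteq D'\subseteq\cu N_0$ and $|D'|\le|a|+|D|+\aleph_0$. Let $b'$ realize $\tp(b/D)|D'$ in $\cu N_0$, and use symmetry and transitivity.

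(2) Invariance, monotonicity and normality of $\ind^{ac}$ are clear. Countable character holds because a Borel formula has countably many variables. Symmetry follows from symmetry of $\ind^f$ and uniqueness of non-forking extensions. For $C\subseteq D\subseteq B$, Lemma \ref{l-density} shows that $A\ind^{ac}_C D$ implies $\tp(A/D)|B\sim\tp(A/C)|B$. Therefore
\[
A\ind^{ac}_C B\iff A\ind^{ac}_C D\ \text{ and }\ A\ind^{ac}_D B.
\]
With symmetry, this gives base monotonicity and transitivity. The same lemma shows that non-forking extensions witness extension. Local character holds because $\ind^f\Rightarrow\ind^{ac}$. If $e\ind^{ac}_C e$, then $\tp(e/C)|Ce$ gives probability $0$ to $x\ne e$. So $e\ind^f_C e$, and $e\in\acl(C)$.

Now let $\ind$ be any symmetric strict countable independence relation, and suppose $a\ind_C b$. By Theorem \ref{t-adm}, there is a model $\cu N_0\supseteq Cb$, as saturated as we like, with $a\ind^q_C\cu N_0$. By the Claim, there is $b'\equiv_C b$ in $\cu N_0$ with $a\ind^f_C b'$. The laws $\lambda_{abc}$ and $\lambda_{ab'c}$ are equivalent, which says that $a\ind^{ac}_C b$.

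(3) Since $\ind^f\Rightarrow\thind$, the relation $\thind$ has local character. For countable character, we show that $a\thind_C B$ is equivalent to the following statement:
\begin{equation}\label{e-nf}
a'\ind^n_C\widehat B\quad\text{whenever $\widehat B\supseteq BC$ and $a'$ realizes $\tp(a/BC)|\widehat B$}.
\end{equation}
By Theorem \ref{t-thorn}, \eqref{e-nf} implies $a\thind_C B$. Conversely, if $a\thind_C B$, then $a\ind^n_C\cu N_0$ for some $\cu N_0\supseteq BC$ that is as saturated as we like. Let $a',\widehat B$ be as in \eqref{e-nf}, and let $b\equiv_C b'$ be countable tuples in $\widehat B$. By the Claim, there is $ee'\equiv_{BC}bb'$ in $\cu N_0$ with $a\ind^f_{BC}ee'$. By uniqueness of non-forking extensions, $aee'\equiv_{BC}a'bb'$. So $\lambda_{a'bc}$ and $\lambda_{a'b'c}$ are nowhere singular, as required.

A failure of \eqref{e-nf} involves only countably many coordinates of $a$, so $\thind$ has countable character. Thus $\thind$ is a strict countable independence relation. It is the weakest one because every admissible relation implies it, and it is not symmetric by Theorem \ref{t-asym}.

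Finally, $\ind^{ac}\ne\thind$ because only the first is symmetric. If $F$ and $G$ are correlated events that generate an algebra with four atoms, then $F\ind^{ac}_\emptyset G$ holds and $F\ind^f_\emptyset G$ fails. So $\ind^f\ne\ind^{ac}$.
\end{proof}

Taking $T$ to be the theory of two named points, we see that Theorem \ref{t-stable} already applies to atomless probability algebras. So in Adler's theorem that independence relations are symmetric [Ad, Theorem 2.5], finite character cannot be weakened to countable character. This leaves the following problem.

\begin{question}
If $\thind$ has local character in a continuous theory, must that theory have a symmetric strict countable independence relation?
\end{question}

\section*{References}

[Ad] Hans Adler. A Geometric Introduction to Forking and Thorn-forking. Journal of Mathematical Logic 9 (2009), 1--20.

[AGK1] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable Closure in Randomizations. Annals of Pure and Applied Logic 166 (2015), 325--341.

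[AGK2] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence Relations in Randomizations. arXiv:1409.1531 (2014).

[AGK3] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence in Randomizations. Journal of Mathematical Logic 19 (2019). arXiv:1610.09270.

[AKL] Omer Angel, Alexander Kechris, and Russell Lyons. Random Orderings and Unique Ergodicity of Automorphism Groups. Journal of the European Mathematical Society 16 (2014), 2059--2095.

[Be] Ita\"{\i} Ben Yaacov. On Theories of Random Variables. Israel Journal of Mathematics 194 (2013), 957--1012.

[BBHU] Ita\"{\i} Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model Theory for Metric Structures. London Mathematical Society Lecture Note Series 350 (2008), 315--427.

[BK] Ita\"{\i} Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Mathematici 1 (2009), 197--223.

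[CJ] Artem Chernikov and Chuyin Jiang. Fractional Helly Property and Combinatorics of Forking in $\mathrm{NTP}_2$ Theories. arXiv:2605.18123 (2026).

[CK] Artem Chernikov and Itay Kaplan. Forking and Dividing in $\mathrm{NTP}_2$ Theories. Journal of Symbolic Logic 77 (2012), 1--20.

[CKS] Artem Chernikov, Itay Kaplan, and Saharon Shelah. On Non-forking Spectra. Journal of the European Mathematical Society 18 (2016). arXiv:1205.3101.

[EG] Clifton Ealy and Isaac Goldbring. Thorn-Forking in Continuous Logic. Journal of Symbolic Logic 77 (2012), 63--93.

[GH] Rostislav Grigorchuk and Pierre de la Harpe. Amenability and Ergodic Properties of Topological Groups: From Bogolyubov Onwards. London Mathematical Society Lecture Note Series 436 (2017), 215--249.

[HP] Ehud Hrushovski and Anand Pillay. On NIP and Invariant Measures. Journal of the European Mathematical Society 13 (2011), 1005--1061.

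[Ke] H. Jerome Keisler. Randomizing a Model. Advances in Mathematics 143 (1999), 124--158.

[Kel] John L. Kelley. Measures on Boolean Algebras. Pacific Journal of Mathematics 9 (1959), 1165--1177.

[KLM] Krzysztof Krupi\'nski, Junguk Lee, and Slavko Moconja. Ramsey Theory and Topological Dynamics for First Order Theories. arXiv:1912.10527 (2019).

[MS] Nadav Meir and Rob Sullivan. The Externally Definable Ramsey Property and Fixed Points on Type Spaces. arXiv:2309.06522 (2023).

\end{document}
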